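\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sg}{\sigma_3}
\newcommand{\db}{\bar\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}
\title[DNLS equation with critical decay]{Long-time asymptotics for the derivative nonlinear Schr\"odinger equation with critically decaying initial value}
\author{Claude}
\date{Autonomous unpublished manuscript}

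\begin{abstract}
We study the derivative nonlinear Schr\"odinger (DNLS) equation
\[
iq_t+q_{xx}\pm i(|q|^2q)_x=0
\]
on the line, for soliton-free initial values which decay only at the scaling-critical rate $|x|^{-1/2}$. The mass may be infinite, and no smallness is assumed. We construct the global solution and show that, for $|x|\ge4\sqrt t$, it is the sum of the initial value itself and an explicit modulated wave, with error $O(t|x|^{-5/2}\log^2(x^2/t))$. If the initial value has tails $c_\pm|x|^{-1/2+i\gamma}$, the solution approaches a self-similar solution uniformly on the line. This solution depends only on the tails, is governed by the fourth Painlev\'e equation, and decays like $t^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the long-time behavior of the solution of
\begin{equation}\label{dnls}
iq_t+q_{xx}+i\eps(|q|^2q)_x=0,\qquad q(x,0)=q_0(x),\qquad \eps=\pm1,
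\end{equation}
for soliton-free initial values in the class
\[
S^{-1/2}=\{q_0\in C^\infty(\R):\ |q_0^{(j)}(x)|\le C_j(1+|x|)^{-1/2-j}\text{ for all }j\ge0\}.
\]
This class contains the Schwartz space, but a typical member such as $c(1+x^2)^{-1/4}$ lies in neither $L^1$ nor $L^2$. The decay rate is the one preserved by the scaling symmetry
\begin{equation}\label{scal}
q(x,t)\mapsto q_L(x,t)=L^{1/2}q(Lx,L^2t).
\end{equation}

Equation \eqref{dnls} describes Alfv\'en waves in a magnetized plasma \cite{m}. Kaup and Newell \cite{kn} found its Lax pair,
\begin{equation}\label{lax}
\begin{aligned}
\Psi_x&=(-ik^2\sg+kQ)\Psi,\\
\Psi_t&=\big(-2ik^4\sg+2k^3Q-ik^2Q^2\sg+k(i\sg Q_x+Q^3)\big)\Psi,
\end{aligned}
\qquad Q=\begin{pmatrix}0&q\\-\eps\bar q&0\end{pmatrix}.
\end{equation}
We write $\lam=k^2$ throughout.

For soliton-free Schwartz data, Kitaev and Vartanian \cite{kv} and Xu and Fan \cite{xf} obtained
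\begin{equation}\label{old}
q(x,t)=q_{as}(x,t)+O(t^{-1}\log t)
\end{equation}
along rays, where $q_{as}$ is a modulated wave of size $t^{-1/2}$. Vartanian \cite{v} computed higher-order terms for Schwartz data. Liu, Perry and Sulem \cite{lps} treated the weighted Sobolev space $H^{2,2}$ with error $O(t^{-3/4})$, and together with Jenkins they included finitely many solitons \cite{jlps}. All these results require $q_0\in L^1\cap L^2$. Global well-posedness is known in $H^{1/2}$ \cite{bp} and in $L^2$ \cite{hknv}. Exact self-similar solutions and their relation to the fourth Painlev\'e equation were studied in \cite{ars,k}; see also \cite{fgo}. To our knowledge they have not been shown to attract other solutions, and no long-time asymptotics have been obtained for decaying data of infinite mass.

Our results are Theorems \ref{th1} and \ref{th2}. The first gives a global solution and the formula
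\begin{equation}\label{new1}
q(x,t)=q_0(x)+q_{as}(x,t)+O\Big(\frac{t}{|x|^{5/2}}\log^2\frac{x^2}{t}\Big),\qquad |x|\ge4\sqrt t .
\end{equation}
On a ray $x/t=\text{const}\ne0$ the error is $O(t^{-3/2}\log^2t)$, so \eqref{new1} has a weaker hypothesis and a smaller error than \eqref{old}. For critical tails the new term $q_0(x)$ is as large as $q_{as}$, and the phase of $q_{as}$ acquires an extra logarithm. The second theorem shows that tails $c_\pm|x|^{-1/2+i\gamma}+O(|x|^{-1/2-\eta})$, $0<\eta<\frac12$, lead to
\[
q(x,t)=t^{-1/4+i\gamma/2}P(x/\sqrt t)+O(t^{-1/4-\eta/2})\qquad\text{uniformly in }x\in\R,
\]
where $P$ depends only on the tails and $|P|^2$ solves the fourth Painlev\'e equation. For small solutions of Schr\"odinger equations with power nonlinearities, results of this type go back to Cazenave and Weissler \cite{cw}.

As in \cite{kv,xf,lps}, we do not treat solitons or spectral singularities. We prove that neither occurs for a nonnegative single-lobe initial value of any size. In particular, both theorems apply to $c(1+x^2)^{-1/4}$ for every $c>0$.

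We use the Deift--Zhou method \cite{dz} in the $\db$ form of Dieng, McLaughlin and Miller \cite{dmm}. The new difficulty is that the reflection coefficient is in general discontinuous at $k=0$, where the contour crosses itself. We keep all estimates scale invariant, and we use the solution of the Riemann--Hilbert problem at time zero as the local model at this point.

Section 2 develops the direct scattering theory. Section 3 solves the Riemann--Hilbert problem and constructs $q$. Section 4 contains the asymptotic analysis and ends with the two theorems.

\section{Eigenfunctions and spectral functions}

Let $D_\pm=\{\pm\im k^2>0\}$, and orient $\Sigma=\R\cup i\R$ so that $D_+$ lies on the left. We write $f^*(k)=\overline{f(\bar k)}$, and $A^{(j)}$ for the $j$th column of a matrix $A$.

\subsection{Eigenfunctions}

Let $\dot S\supset S^{-1/2}$ consist of the $q_0\in C^\infty(\R\setminus\{0\})$ for which all the scale-invariant norms
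\[
\|q_0\|_n=\max_{j\le n}\sup_{x\neq0}|x|^{1/2+j}|q_0^{(j)}(x)|
\]
are finite. We also use the real Banach space $\mathcal B$ with norm
\[
\|q_0\|_{L^1(-1,1)}+\sup_{|x|\ge1}\big(|x|^{1/2}|q_0|+|x|^{3/2}|q_0'|\big).
\]
For $q_0\in\dot S$, let $\Theta_0$ be a real primitive of $-\frac\eps2|q_0|^2$ on each half-line. For $q_0\in S^{-1/2}$ we take a primitive on all of $\R$, unless stated otherwise. Put $\vartheta=\lam x-\Theta_0(x)$. The eigenfunctions $\psi,\phi$ are the solutions of the first equation in \eqref{lax}, with potential $q_0$, such that
\[
\psi e^{i\vartheta\sg}\to I\quad(x\to+\infty),\qquad \phi e^{i\vartheta\sg}\to I\quad(x\to-\infty).
\]
The potential $q_{0,L}=L^{1/2}q_0(L\,\cdot)$, with primitive $\Theta_0(L\,\cdot)$, has the eigenfunctions
\begin{equation}\label{scalJ}
\psi(Lx,L^{-1/2}k),\qquad \phi(Lx,L^{-1/2}k).
\end{equation}

\begin{proposition}\label{jost}
Let $q_0\in\dot S$. The columns $\phi^{(1)}e^{i\lam x}$ and $\psi^{(2)}e^{-i\lam x}$ have the following properties. The other two columns have the corresponding properties in $D_-$.
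\begin{enumerate}
\item They are analytic in $D_+$ and continuous in $\overline{D_+}\setminus\{0\}$. They are bounded, uniformly in $x$ and $k$, in terms of $\|q_0\|_1$.
\item Let $|k|=1$ and normalize $\Theta_0(\pm1)=0$. Their values at $x=0$ are smooth functions of $q_0\in\mathcal B$, with derivatives bounded on bounded sets, uniformly in $k$. These values also converge if the potentials converge in $C^1_{loc}(\R\setminus\{0\})$ with $\|\cdot\|_1$ bounded.
\item If $q_0\in S^{-1/2}$, then $e^{-i\Theta_0\sg}(\phi^{(1)},\psi^{(2)})e^{i\lam x\sg}=I+O(1/k)$ as $k\to\infty$ in $\overline{D_+}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_+,A_-$ be the upper and lower triangular parts of $\sg Q/(2ik)$, and put $T=(I+A_+)(I+A_-)$. Then $\det T=1$ and $[-i\lam\sg,T]=-kQ$. The substitution $\Psi=T\tilde\Psi$ gives
\begin{equation}\label{red}
\tilde\Psi_x=(-i\vartheta_x\sg+R)\tilde\Psi,\qquad R=T^{-1}\big(kQ(T-I)-T_x\big)-i\Theta_0'\sg .
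\end{equation}
The entries of $R$ are polynomials in $1/k$, $q_0$, $\bar q_0$, $q_0'$, $\bar q_0'$. Since $kQ(A_++A_-)=i\Theta_0'\sg$, each monomial has a factor $1/k$, and either contains a derivative or is at least cubic in $q_0,\bar q_0$. Hence $|R|\le C|k|^{-1}|x|^{-3/2}$ for $|x|\ge1$ and $k$ away from $0$. We obtain $\psi^{(2)}=Twe^{i\vartheta}$ for $x\ge1$ from the Volterra equation
\begin{equation}\label{volt}
w(x)=\binom01-\int_x^\infty\diag\big(e^{2i(\vartheta(y)-\vartheta(x))},1\big)R(y)w(y)\,dy,
\end{equation}
in which the exponential has modulus at most one. This gives analyticity and continuity.

Let $|k|=1$. The bound for $w$ extends across $[-1,1]$ by \eqref{lax}, because $q_0\in L^1(-1,1)$. It extends to $x\le-1$ by \eqref{red} and Gronwall's inequality. By \eqref{scalJ} it then holds for all $k$. This proves (1).

The $n$th derivative of the kernel in \eqref{volt} with respect to $q_0\in\mathcal B$ is $O(y^{-3/2}(1+\log y)^n)$, which is integrable. On $[0,1]$ the coefficient in \eqref{lax} is affine in $q_0\in L^1$. This proves the first part of (2). The second part follows by dominated convergence in the Neumann series.

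If $q_0\in S^{-1/2}$, then \eqref{volt} holds on $\R$, with $T=I+O(1/k)$ and $\|R\|_{L^1(\R)}=O(1/k)$. This gives (3). The other columns are treated in the same way.
\end{proof}

\subsection{Spectral functions}

Both eigenfunctions inherit from \eqref{lax} the symmetries
\begin{equation}\label{sym}
F(-k)=\sg F(k)\sg,\qquad F=\sigma F^*\sigma^{-1},\qquad \sigma=\begin{pmatrix}0&1\\-\eps&0\end{pmatrix}.
\end{equation}
On $\Sigma\setminus\{0\}$ we therefore have
\[
\phi=\psi\begin{pmatrix}a&-\eps b^*\\ b&a^*\end{pmatrix},\qquad aa^*+\eps bb^*=1 .
\]
The function $a=\det(\phi^{(1)},\psi^{(2)})$ is even in $k$. We regard it as a bounded analytic function of $\lam$ in the upper half-plane. The function $b$ is odd and bounded, and we write $b(k)=kB(\lam)$.

If $q_0\in S^{-1/2}$, then
\begin{equation}\label{largek}
a=1+O(1/k),\qquad b=O(k^{-n})\quad\text{for every }n,\qquad k\to\infty .
\end{equation}
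The first estimate is Proposition \ref{jost}(3). For the second, let $R^o$ be the off-diagonal part of $R$, and make the further substitution with matrix $I+\sg R^o/(2i\lam)$ in \eqref{red}. This matrix tends to $I$ as $x\to\pm\infty$, so $a$ and $b$ are unchanged. The new system has the same form, its remainder is again a symbol of order $-3/2$ in $x$, and the off-diagonal part has gained a factor $1/\lam$. Iteration gives \eqref{largek}.

\begin{definition}
A potential $q_0\in\dot S$ is soliton-free if
\[
\kappa:=\inf\{|a(\lam)|:\ \im\lam\ge0,\ \lam\ne0\}>0 .
\]
\end{definition}

For Schwartz potentials this is the usual condition that $a$ has no zeros. For a soliton-free potential we put $r=b/a$ and $\nu=\frac1\pi\log|a|$. On $\Sigma\setminus\{0\}$,
\begin{equation}\label{nu}
e^{-2\pi\nu}=1+\eps rr^*=1+\eps\sgn(\lam)|r|^2 .
\end{equation}
We also define the matrix
\[
\Psi_0(x,k)=\begin{cases}(\phi^{(1)}/a,\ \psi^{(2)}),&k\in D_+,\\ (\psi^{(1)},\ \phi^{(2)}/a^*),&k\in D_-,\end{cases}\qquad \det\Psi_0=1 .
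\]

To compare two potentials we fix $0<\eta<\frac12$ and constants $C_j$, and use the condition
\begin{equation}\label{close}
|\partial_x^j(q_0-\tilde q_0)|\le d\,C_j|x|^{-1/2-\eta-j}\qquad(x\ne0,\ j\ge0).
\end{equation}
Rescaling by $L$ replaces $d$ by $dL^{-\eta}$. Under \eqref{close} we choose the primitives so that $\Theta_0-\tilde\Theta_0\to0$ as $x\to+\infty$. Then $|\Theta_0-\tilde\Theta_0|\le Cd\,x^{-\eta}$ for $x>0$.

From now on, the constants $C,c>0$ depend only on a lower bound for $\kappa$, on upper bounds for the norms $\|q_0\|_n$, and on $\eta$ and the $C_j$. They are thus \emph{unchanged by rescaling}. The estimates \eqref{largek} are not uniform in this sense, and they will be used only qualitatively.

\begin{lemma}\label{mikh}
If $q_0\in\dot S$ is soliton-free, then $|(\lam\partial_\lam)^nr|+|(\lam\partial_\lam)^n\nu|\le C(n)$ for all $n\ge0$. If two such potentials satisfy \eqref{close}, then
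\[
|(\lam\partial_\lam)^n(r-\tilde r)|+|(\lam\partial_\lam)^n(\nu-\tilde\nu)|\le C(n)\,d|\lam|^\eta,\qquad |\Psi_0(0,k)-\tilde\Psi_0(0,k)|\le Cd|\lam|^\eta .
\]
\end{lemma}

\begin{proof}
Let $L=1/|\lam|$, and mark by $\natural$ the quantities normalized by $\Theta_0(\pm1)=0$. By \eqref{scalJ},
\begin{equation}\label{rscal}
r(k)=e^{2i\Theta_0(L)}\,r^\natural\Big(\frac k{|k|};q_{0,L}\Big),\qquad
\Psi_0(0,k)=\Psi_0^\natural\Big(0,\frac k{|k|};q_{0,L}\Big)e^{i\Theta_0(L)\sg}.
\end{equation}
The functions $(L\partial_L)^nq_{0,L}=((x\partial_x+\frac12)^nq_0)_L$ are bounded in $\mathcal B$, and $(L\partial_L)^n\Theta_0(L)$ is bounded for $n\ge1$. Under \eqref{close} the differences of these quantities are $O(dL^{-\eta})$ for all $n\ge0$. Here we use that $|x|^{-1/2-\eta}$ is locally integrable. Now apply Proposition \ref{jost}(2), the chain rule, the bound $|a|\ge\kappa$, and \eqref{nu}.
\end{proof}

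If $q_0\in S^{-1/2}$, interpolation between Lemma \ref{mikh} and \eqref{largek} shows that all derivatives of $r$ decay rapidly at infinity.

The reflection $\check q(x)=q(-x)$ changes $\eps$ into $-\eps$. Put $\Lambda=\diag(i,1)$ and $\check\Theta_0(x)=\Theta_0(-x)$. Substitution in \eqref{lax} gives $\check\psi(x,k)=\Lambda\phi(-x,ik)\Lambda^{-1}$ and $\check\phi(x,k)=\Lambda\psi(-x,ik)\Lambda^{-1}$. Hence
\begin{equation}\label{refl}
\check a(\lam)=\overline{a(-\bar\lam)},\qquad \check B(\lam)=-B(-\lam).
\end{equation}
In particular, reflection preserves $\kappa$.

\subsection{Soliton-free initial values}

The next result shows that the spectral hypothesis is not a smallness condition. The single-lobe assumption is borrowed from the work of Klaus and Shaw \cite{ks} on the Zakharov--Shabat problem, where it confines the eigenvalues to a line.

\begin{proposition}\label{lobe}
The soliton-free potentials form an open subset of $S^{-1/2}$ for the norm $\|\cdot\|_1$. This subset contains every $q_0\ge0$ in $S^{-1/2}$ which is nondecreasing to the left of some point and nonincreasing to its right. In particular it contains $0$.
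\end{proposition}

\begin{proof}
By \eqref{scalJ} and Proposition \ref{jost}(2), $|a(\lam)|$ is locally Lipschitz in $q_0$ for $\|\cdot\|_1$, uniformly in $\lam$. So $\inf|a|$ is continuous in $q_0$, and the set is open.

Let $q_0$ be a single lobe. By reflection we may take $\eps=1$. Let $K$ be the closure of $\{sq_{0,L}:0\le s\le1,\ L>0\}$ in $C^\infty_{loc}(\R\setminus\{0\})$. This set is compact and is bounded in each $\|\cdot\|_n$. For $A\in K$ the function $\beta=\arctan A$ has total variation at most $\pi$, including a possible jump at $0$.

We claim that $a(1;A)\ne0$. This is clear if $A=0$, so let $A\neq0$. At $k=1$ the system is unitary. The unit vector $\mathbf s$ with components $s_j=\phi^{(1)\dagger}\sigma_j\phi^{(1)}$, where the $\sigma_j$ are the Pauli matrices, satisfies
\[
\mathbf s'=2\sqrt{1+A^2}\;\mathbf n\times\mathbf s,\qquad \mathbf n=(0,-\sin\beta,\cos\beta).
\]
Let $\omega$ be the angle between $\mathbf s$ and $\mathbf n$. From $(\cos\omega)'=\mathbf s\cdot\mathbf n'$ we get
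\[
|\omega'|\sin\omega=|\beta'|(\sin^2\omega-s_1^2)^{1/2}.
\]
Also $\omega'=0$ almost everywhere on $\{\sin\omega=0\}$. Thus $|\omega'|\le|\beta'|$ almost everywhere. The jump of $\omega$ at $0$ is at most that of $\beta$.

If $a(1;A)=0$, then $\omega$ goes from $0$ at $-\infty$ to $\pi$ at $+\infty$. This forces $|\omega'|=|\beta'|$ almost everywhere. On an interval where $\beta'\ne0$ we then have $s_1\equiv0$, and $\sin\omega\ne0$ almost everywhere. But $s_1=0$ implies $|s_1'|=2\sqrt{1+A^2}\sin\omega$, a contradiction. The claim follows.

By compactness and Proposition \ref{jost}(2), $|a(1;A)|\ge c_0$ on $K$ for some $c_0\in(0,1]$. So $|a(\lam;sq_0)|\ge c_0$ for $\lam>0$. For $\lam<0$ we have $|a|^2=1+|b|^2\ge1$. The function $\kappa(s)=\inf|a(\cdot\,;sq_0)|$ is continuous and $\kappa(0)=1$. Whenever $\kappa(s)>0$, the maximum principle for the bounded function $1/a$ gives $\kappa(s)\ge c_0$. Hence $\kappa(1)\ge c_0$.
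\end{proof}

\section{The basic Riemann--Hilbert problem}

Let $q_0\in S^{-1/2}$ be soliton-free. Put $\theta=\lam x+2\lam^2t$ and
\[
J(x,t,k)=\begin{pmatrix}1+\eps rr^*&\eps r^*e^{-2i\theta}\\ re^{2i\theta}&1\end{pmatrix},\qquad k\in\Sigma\setminus\{0\}.
\]

Let $H^2$ be the space of Cauchy integrals $C_\Sigma f$ with $f\in L^2(\Sigma)$. Equivalently, it consists of the functions which lie in the Smirnov class $E^2$ of each quadrant. We use the following standard facts. The space $H^2$ is stable under multiplication by bounded analytic functions on $\C\setminus\Sigma$. It contains each analytic function on $\C\setminus\Sigma$ which is $O(1/k)$ at infinity and bounded apart from finitely many logarithmic singularities on $\Sigma$. Cauchy's theorem holds on each quadrant for a product of two functions of class $E^2$.

\medskip\noindent\textbf{The Riemann--Hilbert problem.} Find $M(x,t,\cdot)\in I+H^2$ such that $M_+=M_-J$ on $\Sigma$.

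\subsection{Solvability}

The next lemma is a quantitative version of Zhou's vanishing argument \cite{z}. It needs no continuity of $r$.

\begin{lemma}\label{L2}
For each $F\in L^2(\Sigma)$ there is a unique $m\in H^2$ with $m_+=m_-J+F$. Uniformly in $(x,t)$,
\[
\|m_\pm\|_{L^2}\le C\|F\|_{L^2},\qquad |m(k)|\le C\|F\|_{L^2}\dist(k,\Sigma)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the axis on which $\eps\lam>0$, and $\Sigma''$ the other axis. On $\Sigma'$ the matrix $J$ is Hermitian and $J\ge cI$. On $\Sigma''$ we have $J(-k)^\dagger=J(k)$, and $J+J^\dagger=2\diag(|a|^{-2},1)\ge cI$.

Let $m$ be a row of a solution. Let $\Gamma$ be one of the axes, and $k^\Gamma$ the mirror image of $k$ in $\Gamma$. Apply Cauchy's theorem to $m(k)m(k^\Gamma)^\dagger$ in the two quadrants on one side of $\Gamma$. If $\Gamma^\perp$ is the half-axis between them, we find
\[
\Big|\int_\Gamma\re(m_+m_-^\dagger)\,|dk|\Big|\le\int_{\Gamma^\perp}\big|m_+(k)m_-(-k)^\dagger-m_-(k)m_+(-k)^\dagger\big|\,|dk| .
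\]
For $\Gamma=\Sigma'$ the terms containing $J$ cancel on the right. Therefore
\[
\|m_-\|^2_{L^2(\Sigma')}\le C\|F\|\,\|m_-\|.
\]
For $\Gamma=\Sigma''$ we obtain
\[
\|m_-\|^2_{L^2(\Sigma'')}\le C\|m_-\|^2_{L^2(\Sigma')}+C\|F\|\,\|m_-\|.
\]
Together these give the $L^2$ bound. The pointwise bound follows from $m=C_\Sigma(m_+-m_-)$.

The same estimate holds with $r$ replaced by $sr$, uniformly for $0\le s\le1$. The operator $f\mapsto(C_\Sigma f)_+-(C_\Sigma f)_-J$ is the identity at $s=0$. By the method of continuity it is invertible at $s=1$.
\end{proof}

\subsection{The solution of the DNLS equation}

Taking $F=J-I$ gives the solution $M$. By uniqueness it has the symmetries \eqref{sym}. Since $r$ decays rapidly, $M-I$ is a smooth $H^2$-valued function of $(x,t)$, and for every $n$
\[
k^n\Big(M-I-\sum_{j=1}^nM_jk^{-j}\Big)\in H^2,\qquad M_j=-\frac1{2\pi i}\int_\Sigma k^{j-1}M_-(J-I)\,dk .
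\]
The matrix $M_j$ is off-diagonal for odd $j$ and diagonal for even $j$. By Lemma \ref{L2}, it is bounded on $\R^2$ together with its derivatives.

\begin{proposition}\label{sol}
There is a smooth real function $\Theta$ with $\Theta(x,0)=\Theta_0(x)$ such that
\begin{equation}\label{rec}
q=2ie^{2i\Theta}(M_1)_{12}
\end{equation}
is a smooth solution of \eqref{dnls}, with $q$ and $q_x$ bounded. Moreover,
\begin{equation}\label{entire}
e^{i\Theta\sg}Me^{-i\theta\sg}=\mathcal T(x,t,k)\Psi_0(0,k),
\end{equation}
where $\mathcal T$ is entire in $k$, $\det\mathcal T=1$ and $\mathcal T(x,t,0)=I$. The solution $q$ does not depend on the additive constant in $\Theta_0$. The map $q_0\mapsto q$ commutes with rescaling, with multiplication by unimodular constants, and with reflection.
\end{proposition}

\begin{proof}
We use the dressing method. Let $U$ and $V$ be the polynomial parts of $k^2Y$ and $2k^4Y$, where $Y=-iM\sg M^{-1}$ is regarded as a formal series in $1/k$. The functions
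\[
M_x-i\lam M\sg-UM,\qquad M_t-2i\lam^2M\sg-VM
\]
lie in $H^2$ and satisfy the homogeneous jump relation, so they vanish. Hence $U_t-V_x+[U,V]=0$. From $Y^2=-I$ we find
\[
U=-ik^2\sg+k\hat Q-\tfrac i2\hat Q^2\sg,\qquad V=2k^2U+k\hat V_1+V_0,\qquad \hat Q=2i\sg M_1 .
\]
By \eqref{sym}, $\hat Q$ has the form of $Q$ in \eqref{lax}, $\hat V_1$ is off-diagonal, and $V_0\in i\R\sg$.

The compatibility condition at $k=0$ provides a real $\Theta$ with $U|_{k=0}=-i\Theta_x\sg$, $V_0=-i\Theta_t\sg$ and $\Theta(0,0)=\Theta_0(0)$. Let $\Psi$ be the left side of \eqref{entire}, and put $Q=e^{i\Theta\sg}\hat Qe^{-i\Theta\sg}$. Then
\[
\Psi_x=(-ik^2\sg+kQ)\Psi,\qquad \Psi_t=(-2ik^4\sg+2k^3Q-ik^2Q^2\sg+kV_1)\Psi ,
\]
with $V_1$ off-diagonal. Compatibility at order $k^3$ gives $V_1=i\sg Q_x+Q^3$. At order $k$ it gives $Q_t=\partial_xV_1$, which is the DNLS equation. The bounds on $q$ and $q_x$ follow from those on $M_1$ and from $\Theta_x=-\frac\eps2|q|^2$.

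The function $e^{-i\Theta_0\sg}\Psi_0e^{i\lam x\sg}$ is bounded, is $I+O(1/k)$ at infinity, and has the jump $J(x,0,k)$. So it equals $M(x,0,k)$. Comparing the two differential equations in $x$ gives $2i(M_1)_{12}=e^{-2i\Theta_0}q_0$ at $t=0$. Hence $\Theta=\Theta_0$, $q=q_0$ and $\Psi=\Psi_0$ at $t=0$. Now \eqref{entire} holds with $\mathcal T$ the fundamental solution of \eqref{lax} normalized at $(0,0)$.

The last assertions follow from uniqueness. A constant added to $\Theta_0$, or a unimodular factor, conjugates $M$ by a constant diagonal matrix. Rescaling replaces $M$ by $M(Lx,L^2t,L^{-1/2}k)$. For the reflection, let $\mathfrak a=a^{\sg}$ in $D_+$ and $\mathfrak a=(a^*)^{-\sg}$ in $D_-$. The matrix $\Lambda(\Psi\mathfrak a)(-x,t,ik)\Lambda^{-1}$ equals $\check\Psi_0$ at $t=0$, and its jump does not depend on $(x,t)$. Since $M\mathfrak a\in I+H^2$, it follows that $\check M=\Lambda(M\mathfrak a)(-x,t,ik)\Lambda^{-1}$. This gives $\check\Theta(x,t)=\Theta(-x,t)$ and $\check q(x,t)=q(-x,t)$.
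\end{proof}

\section{Long-time analysis}

We treat both signs $\eps$, so by reflection we may assume $x\ge0$. Given $t>0$, we rescale by $L=\min(\sqrt t,4t/x)$. The point $(x/L,t/L^2)$, which we denote again by $(x,t)$ until Section \ref{main}, then satisfies
\begin{equation}\label{norm}
t=1,\ \ 0\le x\le4,\qquad\text{or}\qquad t=\tau\ge1,\ \ x=4\tau .
\end{equation}
In the second case $\tau$ is the original value of $x^2/(16t)$, and the stationary point of $\theta$ is $\lam=-1$.

We write $\lam=\xi+iv$, $z=\lam+1$ and $\db=\partial/\partial\bar k$. The operator
\[
\cC F(k)=\frac1\pi\int_\C\frac{F(k')}{k-k'}\,dA(k')
\]
is a right inverse of $\db$.

\subsection{The first transformation}

Define
\[
\delta(\lam)=\exp\Big(i\int_{-\infty}^{-1}\frac{\nu(s)}{s-\lam}\,ds\Big),\qquad \Delta=\frac{\delta}{\delta(0)} .
\]
Then $\delta_+=\delta_-e^{-2\pi\nu}$ for $\lam<-1$, $|\delta(0)|=1$, and $|\log|\delta||\le\pi\sup|\nu|$. As a function of $k$, $\log\delta$ lies in $H^2$. Its real part is bounded, so $\delta^{\pm1}-1\in H^2$ as well.

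Fix an even function $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. If $\varrho$ is $r$ or $re^{2\pi\nu}$, write $\varrho=k\rho(\lam)$ and set
\[
\varrho^e(k)=k\,\chi(v/\xi)\sum_{j=0}^6\rho^{(j)}(\xi)\frac{(iv)^j}{j!}.
\]
Lemma \ref{mikh} gives
\begin{equation}\label{ext}
|\varrho^e|\le C,\qquad |\db\varrho^e|\le C|k|^{-1}(|v|/|\lam|)^6 .
\end{equation}
On $\Omega=\{v\re z>0\}$ put
\[
G=\begin{pmatrix}1&0\\-\sgn(\re z)\,\chi(v/\re z)\,fe^{2i\theta}&1\end{pmatrix},\qquad
f=\begin{cases}r^e\Delta^{-2},&\re z>0,\\ (re^{2\pi\nu})^e\Delta^{-2},&\re z<0.\end{cases}
\]
Extend $G$ to $\C\setminus\Sigma$ by $G=\sigma G^*\sigma^{-1}$, with $G=I$ where $\re z=0$. The two triangular factorizations of $J$ show that
\[
J^\Delta:=\Delta_-^{\sg}J\Delta_+^{-\sg}=G_-G_+^{-1}.
\]
Therefore
\begin{equation}\label{N}
N=\delta(0)^{-\sg}M\Delta^{-\sg}G
\end{equation}
has no jump. By \eqref{entire} it is locally bounded, has determinant one, and is continuous except possibly at $k=0,\pm i$. Hence, in the sense of distributions on $\C$,
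\[
\db N=NW,\qquad W:=\db G\ \text{ on }\C\setminus\Sigma .
\]

In both cases of \eqref{norm}, on the part of $\Omega$ where $|v|\le|\re z|$ we have
\[
|e^{2i\theta}|=e^{-2v(x+4t\xi)}\le Ce^{-4t|v\re z|}.
\]
So $|G|\le C$, and \eqref{ext} gives
\begin{equation}\label{W1}
|W|\le C\begin{cases}|k|^{-1}(|v|/|\lam|)^6e^{-ct|v|},&|\lam|\le\frac14,\\ |z|^{-1}e^{-ct|z|^2}+v^6e^{-ctv^2},&|z|\le\frac14,\\ (|v|/|\lam|)^6e^{-ct|v||\lam|},&\text{elsewhere.}\end{cases}
\end{equation}
In particular,
\begin{equation}\label{W2}
|W|\le Cw_t,\qquad w_t:=\frac1{|k|(1+t|\lam|)^{6}}+\frac{e^{-ct|z|^2}}{|z|}+\frac{t^{-3}}{(1+|\lam|)^{6}},\qquad \int w_t\,dA\le Ct^{-1/2}.
\end{equation}

\subsection{The second step: a priori bounds}

Let $g=\delta(0)e^{i\Theta(x,t)}$, a number of modulus one.

\begin{lemma}\label{apr}
The function $N$ is bounded and $N=I+\cC(NW)$. Moreover,
\begin{gather}
q=2ig^2(N_1)_{12},\qquad N_1:=\frac1\pi\int NW\,dA,\label{qN}\\
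N(k)=g^{-\sg}\Psi_0(0,k)+o(1)\qquad\text{as }k\to0,\ \arg k=\tfrac\pi4 .\label{N0}
\end{gather}
For each $\tau_0$ we have $\|N\|_\infty\le C(\tau_0)$ when $t\le\tau_0$.
\end{lemma}

\begin{proof}
By \eqref{W2},
\[
|\cC W|\le C(1+|k|)^{-1}\big(1+\log^+|k|^{-1}+\log^+|z|^{-1}\big).
\]
The function $G^{-1}-I+\cC W$ is analytic off $\Sigma$, since $\db G^{-1}=-W$ there. It lies in $H^2$, because $G-I$ decays rapidly. Hence
\[
m:=\delta(0)^{-\sg}M\Delta^{-\sg}-G^{-1}-\cC W\in H^2,\qquad m_+-m_-J^\Delta=(\cC W)(J^\Delta-I).
\]
The right side of the last identity has $L^2(\Sigma)$ norm at most $C$. Applying Lemma \ref{L2} to $m\Delta^{\sg}$, we obtain
\begin{equation}\label{dist}
|N(k)|\le C\big(1+\dist(k,\Sigma)^{-1/2}\big).
\end{equation}

Since $\dist(k,\Sigma)\ge|v|/(2|k|)$, the estimates \eqref{W1} and \eqref{dist} give $|NW|\le C|\lam|^{-6}$ for $|k|\ge2$. The entire function $N-\cC(NW)$ has bounded averages over unit discs, so it is constant. On the ray $\arg k=\pi/4$ we have $G=I$, and $\delta=1+O(k^{-2})$ at infinity. Thus the constant is $I$, $N$ is bounded, and $N_1=\delta(0)^{-\sg}M_1\delta(0)^{\sg}$. Now \eqref{qN} follows from \eqref{rec}, and \eqref{N0} follows from \eqref{entire}.

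Let $t\le\tau_0$. By \eqref{dist}, the entire function
\[
\mathcal T=g^{\sg}NG^{-1}\Delta^{\sg}e^{-i\theta\sg}\Psi_0(0,k)^{-1}
\]
has $L^1$ norm at most $C(\tau_0)$ on $|k|\le4$. So $\mathcal T$, and with it $N$, is bounded by $C(\tau_0)$ on $|k|\le3$. For $|k|\ge3$ use $N=I+\cC(NW)$.
\end{proof}

\subsection{The local models}

In this subsection and the next, $t=\tau$ is large and $x=4\tau$.

\emph{The origin.} Let $G^0$ be the lower triangular matrix with unit diagonal and $(2,1)$ entry $-r^ee^{2i\lam x}$ in $D_+$. Extend it to $D_-$ by \eqref{sym}, and put
\[
N^0=M(x,0,k)G^0,\qquad W^0=\db G^0 .
\]
Then $N^0$ has no jump, $|N^0|\le C$ by Proposition \ref{jost}(1), and $|W^0|\le C|k|^{-1}(1+\tau|\lam|)^{-6}$. By Liouville's theorem $N^0=I+\cC(N^0W^0)$. Expanding the kernel, we get
\begin{equation}\label{exp0}
N^0=I+\frac{N^0_1}k+\frac{N^0_2}{k^2}+O(\tau^{-3/2}),\qquad N^0_j=O(\tau^{-j/2}),\qquad \tfrac18\le|\lam|\le\tfrac14 .
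\end{equation}
Here $N_1^0=M_1(x,0)$ is off-diagonal, $N_2^0$ is diagonal, and
\begin{equation}\label{N01}
2i(N_1^0)_{12}=e^{-2i\Theta_0(x)}q_0(x).
\end{equation}
Near $0$ the nonzero entries of $W$ and $W^0$ differ by the factor $(\Delta^{-2}e^{4i\tau\lam^2})^{\pm1}$. Since $\Delta(0)=1$, for $|\lam|\le\frac18$ we have
\begin{equation}\label{diff0}
|W-W^0|\le \frac C{|k|}\Big(\frac{|v|}{|\lam|}\Big)^6(|\lam|+\tau|\lam|^2)e^{-c\tau|v|}\le\frac{C|k|}{(1+\tau|\lam|)^{5}} .
\end{equation}

\emph{The points $k=\pm i$.} Let $\nu_0=\nu(-1)$ and $\nu_1=\nu'(-1)$. Subtracting $\nu_0+\nu_1(s+1)$ from $\nu(s)$ on $[-2,-1]$, we find, uniformly up to the cut,
\[
-i\log\Delta=(\nu_0+\nu_1z)\log z+\beta_0+\beta_1z+O(|z|^2|\log|z||),\qquad |\beta_0|+|\beta_1|\le C .
\]
Since $\int_{-\infty}^{-1}\big(\frac1{s-\lam}-\frac1s\big)ds=\log z$, the constant term is
\begin{equation}\label{beta}
\beta_0=\int_1^\infty\frac{\nu(-1)-\nu(-s)}{s(s-1)}\,ds .
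\end{equation}

Define the even function $\ell(z)=\log(\pm z)$ for $\pm\re z>0$. On $\Omega\cap\{\re z<0\}$ we have $\log z=\ell(z)-i\pi$. This produces in $\Delta^{-2}$ the factor $e^{-2\pi(\nu_0+\nu_1z)}$, which cancels the factor $e^{2\pi\nu}$ in $f$ up to $O(|z|^2)$. Consequently a single expansion holds on both parts of $\Omega$ near $k=i$:
\begin{equation}\label{fexp}
f=e^{-2i\nu_0\ell(z)}\Big(r(i)e^{-2i\beta_0}+z\big(c_1+c_2\ell(z)\big)+O(|z|^2\log^2|z|)\Big),
\end{equation}
with $|c_1|+|c_2|\le C$. The leading term is even in $z$ and the next term is odd.

Put $\zeta=\sqrt{8\tau}\,z$, so that $e^{2i\theta}=e^{-4i\tau}e^{i\zeta^2/2}$. Let $G^1$ be obtained from $G$ by keeping only the leading term of \eqref{fexp}. This replaces $fe^{2i\theta}$ by $r_0e^{-2i\nu_0\ell(\zeta)}e^{i\zeta^2/2}$, where
\begin{equation}\label{r0}
r_0=r(i)e^{-2i\beta_0-4i\tau}(8\tau)^{i\nu_0},\qquad 1-\eps|r_0|^2=e^{-2\pi\nu_0}.
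\end{equation}
We regard $G^1$ as a function on the whole $\zeta$-plane. Its upper triangular part is given by $G^1_{12}(\zeta)=\eps\overline{G^1_{21}(\bar\zeta)}$. With $W^1=\db G^1$, the estimates \eqref{ext} and \eqref{fexp} give, for $|z|\le\frac18$,
\begin{equation}\label{diff1}
W-W^1=2\bar k\,W^{odd}(z)+O\big(|z|\log^2|z|\,e^{-c\tau|z|^2}+\tau^{-3}\big).
\end{equation}
Here $W^{odd}$ is off-diagonal, odd in $z$, and $O(|\log|z||\,e^{-c\tau|z|^2})$.

We use the parabolic cylinder model of Its \cite{i}; see \cite{dz,xf,lps}. It is a matrix $\mathcal Y(\zeta)$ of determinant one, analytic off $\R$, with the constant jump
\[
\mathcal Y_+=\mathcal Y_-\begin{pmatrix}1-\eps|r_0|^2&-\eps\bar r_0\\ r_0&1\end{pmatrix}.
\]
The function $Z=\mathcal Ye^{i\zeta^2\sg/4}\zeta^{-i\nu_0\sg}G^1$ is bounded, locally uniformly in $r_0$. It satisfies $Z=I+Z_1/\zeta+O(\zeta^{-2})$ at infinity, where
\begin{equation}\label{Z1}
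(Z_1)_{12}=\frac{\sqrt{2\pi}\,e^{-i\pi/4}e^{-\pi\nu_0/2}}{r_0\,\Gamma(-i\nu_0)},\qquad |(Z_1)_{12}|^2=|\nu_0| .
\end{equation}
If $r_0=0$, then $Z=I$. The references open the lenses with sharp cutoffs. Our smooth cutoff changes $Z$ only by a factor $I+O(e^{-c|\zeta|^2})$.

The function $Z$ has no jump and satisfies $\partial_{\bar\zeta}Z=Z\partial_{\bar\zeta}G^1$. Since $G^1(-\zeta)=\sg G^1(\zeta)\sg$, Liouville's theorem gives $Z(-\zeta)=\sg Z(\zeta)\sg$. The integral equation for $Z$ then yields
\begin{equation}\label{exp1}
Z=I+Z_1\zeta^{-1}+Z_2\zeta^{-2}+O(\zeta^{-3}),
\end{equation}
with $Z_1$ off-diagonal and $Z_2$ diagonal. We put $N^1=Z$ near $k=i$ and $N^1=\sg Z\sg$ near $k=-i$. Near both points, $W^1=(N^1)^{-1}\db N^1$.

\subsection{The error problem}

\begin{proposition}\label{outer}
There is $\tau_0\le C$ such that, for $t=\tau\ge\tau_0$ and $x=4\tau$, we have $\|N\|_\infty\le C$ and
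\[
q(x,t)=q_0(x)+\sqrt{2/x}\;e^{2i\Theta_0(x)}(Z_1)_{12}+O(\tau^{-3/2}\log^2\tau).
\]
\end{proposition}

\begin{proof}
Let $\chi_0(\lam)$ be smooth, equal to $1$ for $|\lam|\le\frac18$ and to $0$ for $|\lam|\ge\frac14$. Let $\chi_1=\chi_0(\lam+1)$, and put
\[
N^{app}=I+\chi_0(N^0-I)+\chi_1(N^1-I),\qquad E=N(N^{app})^{-1}.
\]
For large $\tau$, the matrix $N^{app}$ and its inverse are bounded by $C$. The function $E$ is bounded, and $E=I+\cC(EX)$ with
\[
X=(N^{app}W-\db N^{app})(N^{app})^{-1}=X^r+X^0+X^1+O\big(\tau^{-3}(1+|\lam|)^{-6}\big).
\]
Here $X^j=N^j(W-W^j)(N^j)^{-1}$, restricted to $|\lam|\le\frac18$ for $j=0$ and to $|z|\le\frac18$ for $j=1$. The term
\[
X^r=-\sum_j\db\chi_j\,(N^j-I)(N^{app})^{-1}
\]
is supported on rings around $0$ and $\pm i$. We estimate the three parts in turn.

\emph{The rings.} By \eqref{exp0} and \eqref{exp1}, $X^r=O(\tau^{-1/2})$ and its diagonal part is $O(\tau^{-1})$. Up to $O(\tau^{-3/2})$, its off-diagonal part is $-\db\chi_0N_1^0/k$ near $0$ and $\mp\db\chi_1Z_1/\zeta$ near $\pm i$. Computing residues gives
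\begin{equation}\label{ring}
\frac1\pi\int X^r_{12}\,dA=(N_1^0)_{12}+\frac{(Z_1)_{12}}{i\sqrt{8\tau}}+O(\tau^{-3/2}).
\end{equation}

\emph{The origin.} By \eqref{diff0},
\[
\|X^0\|_{L^1}\le C\tau^{-3/2},\qquad \sup_k\int\frac{|X^0(k')|}{|k-k'|}\,dA\le C\tau^{-1}.
\]

\emph{The points $\pm i$.} By \eqref{diff1},
\[
\|X^1\|_{L^1}\le C\tau^{-1}\log\tau,\qquad \sup_k\int\frac{|X^1(k')|}{|k-k'|}\,dA\le C\tau^{-1/2}\log\tau .
\]
For $k$ on the rings, and for $k=0$, the last integral is $O(\tau^{-1}\log\tau)$. Since $2\bar k\,dA(k)=dA(z)/(2k)$, the integral of $X^1$ near $k=i$ equals
\[
\frac1{2i}\int_{|z|\le1/8}ZW^{odd}Z^{-1}\,dA(z)+O(\tau^{-3/2}\log^2\tau).
\]
The substitution $z\mapsto-z$ conjugates this integrand by $\sg$, so its off-diagonal entries integrate to zero. The same holds near $-i$. Thus
\begin{equation}\label{canc}
\int X^1_{12}\,dA=O(\tau^{-3/2}\log^2\tau).
\end{equation}

These bounds show that $F\mapsto\cC(FX)$ has norm $O(\tau^{-1/2}\log\tau)$ on $L^\infty$. Hence $E-I=O(\tau^{-1/2}\log\tau)$ and $\|N\|_\infty\le C$. On the rings and at $0$,
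\[
E-I=\cC(EX^r)+O(\tau^{-1}\log\tau).
\]
The diagonal part of $EX^r$ is $O(\tau^{-1}\log\tau)$. So the diagonal part of $E-I$ is $O(\tau^{-1}\log\tau)$ on the rings and at $0$. It follows that
\[
\int\big((E-I)X\big)_{12}\,dA=O(\tau^{-3/2}\log^2\tau).
\]
Since $E=N$ near infinity, we have $N_1=\frac1\pi\int EX\,dA$. With \eqref{ring} and \eqref{canc} this gives
\begin{equation}\label{N1}
2i(N_1)_{12}=2i(N_1^0)_{12}+(2\tau)^{-1/2}(Z_1)_{12}+O(\tau^{-3/2}\log^2\tau).
\end{equation}

It remains to find $g$. The function $X$ is bounded near $0$, so $E$ is continuous there. By \eqref{entire} at $t=0$, we have $N^0=e^{-i\Theta_0(x)\sg}\Psi_0(0,k)+o(1)$ as $k\to0$ with $\arg k=\pi/4$. Comparing with \eqref{N0}, we get
\[
E(0)=\big(e^{i\Theta_0(x)}/g\big)^{\sg}.
\]
This matrix is diagonal, so $g=e^{i\Theta_0(x)}+O(\tau^{-1}\log\tau)$. The result now follows from \eqref{qN}, \eqref{N01} and \eqref{N1}, because $N_1=O(\tau^{-1/2})$.
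\end{proof}

Together with Lemma \ref{apr} and \eqref{W2}, this shows that at all points \eqref{norm}
\begin{equation}\label{unif}
\|N\|_\infty\le C,\qquad |q(x,t)|\le Ct^{-1/2}.
\end{equation}

\subsection{Comparison of two solutions}

\begin{proposition}\label{comp}
Let $q_0,\tilde q_0\in S^{-1/2}$ be soliton-free and satisfy \eqref{close}. Then at all points \eqref{norm}
\[
|q(x,t)-\tilde q(x,t)|\le Cd\,t^{-1/2}\log(2t).
\]
\end{proposition}

\begin{proof}
We have
\[
\log\Delta-\log\tilde\Delta=i\lam\int_{-\infty}^{-1}\frac{(\nu-\tilde\nu)(s)}{s\,(s-\lam)}\,ds .
\]
By Lemma \ref{mikh}, the $L^2$, $L^\infty$ and Lipschitz norms of $(\nu-\tilde\nu)/s$ on $(-\infty,-1]$ are $O(d)$. So the right side is at most $Cd|\lam|(1+\log^+|z|^{-1})$ in modulus. The same lemma gives \eqref{ext} for $\varrho-\tilde\varrho$, with an extra factor $d|\lam|^\eta$. Hence
\[
|W-\tilde W|\le Cd\,(|\lam|^\eta+|\lam|)(1+\log^+|z|^{-1})\,w_t .
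\]

The function $E=N\tilde N^{-1}$ satisfies $E=I+\cC\big(N(W-\tilde W)\tilde N^{-1}\big)$. By \eqref{unif},
\[
|N_1-\tilde N_1|\le C\|W-\tilde W\|_{L^1}\le Cd\,t^{-1/2}\log(2t).
\]
Near $0$ we have $W-\tilde W=O(d|k|^{2\eta-1})$, which lies in $L^p$ for some $p>2$. So $E$ is continuous at $0$, and
\[
|E(0)-I|\le C\int|k|^{-1}|W-\tilde W|\,dA\le Cd .
\]
By \eqref{N0} and Lemma \ref{mikh}, $E(0)=(\tilde g/g)^{\sg}$. Thus $|g-\tilde g|\le Cd$, and \eqref{qN} completes the proof.
\end{proof}

\subsection{The main results}\label{main}

We return to the original variables. In the next theorem $a$, $B=b/k$ and $\nu=\frac1\pi\log|a|$ are defined with $\Theta_0(x)=-\frac\eps2\int_0^x|q_0|^2$.

\begin{theorem}\label{th1}
Let $q_0\in S^{-1/2}$ be soliton-free. Then \eqref{dnls} has exactly one smooth solution on $\R\times[0,\infty)$ such that, uniformly on bounded time intervals, $q$ and $q_x$ are bounded and $q\to0$ as $|x|\to\infty$. For all $x\in\R$ and $t>0$,
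\begin{equation}\label{decay}
|q(x,t)|\le C(|x|+\sqrt t)^{-1/2}.
\end{equation}
For $t>0$ and $|x|\ge4\sqrt t$,
\begin{equation}\label{asy}
|q(x,t)-q_0(x)-q_{as}(x,t)|\le C\,\frac t{|x|^{5/2}}\log^2\frac{x^2}t .
\end{equation}
Here $\lam_0=-x/(4t)$,
\[
q_{as}=\sqrt{\frac{2|\nu(\lam_0)|}{|x|}}\,\exp\Big(\frac{ix^2}{4t}-i\nu(\lam_0)\log\frac{x^2}{2t}-i\eps\int_0^x|q_0(y)|^2dy+i\alpha(\lam_0)\Big),
\]
with $q_{as}=0$ if $\nu(\lam_0)=0$, and
\begin{multline*}
\alpha(\lam)=-\frac\pi4+\arg\Gamma(i\nu(\lam))-\arg B(\lam)+\sgn(\lam)\Big(\frac\pi2-\arg a(\lam)\Big)\\
+2\int_1^\infty\frac{\nu(\lam)-\nu(s\lam)}{s(s-1)}\,ds .
\end{multline*}
\end{theorem}

\begin{proof}
Take the solution of Proposition \ref{sol}. Both \eqref{decay} and \eqref{asy} are invariant under \eqref{scal}, and by \eqref{refl} they are invariant under reflection. So it suffices to check them at the points \eqref{norm}. There \eqref{decay} is \eqref{unif}. For $\tau\ge\tau_0$, the estimate \eqref{asy} is Proposition \ref{outer} combined with \eqref{beta}, \eqref{r0}, \eqref{Z1} and $r(i)=iB(-1)/a(-1)$. For $1\le\tau\le\tau_0$ it holds because all three terms on the left are bounded. By \eqref{decay}, $q$ belongs to the stated class.

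Let $w$ be the difference of two solutions in this class. Then $w_t=iw_{xx}-(f_1w+f_2\bar w)_x$, where $f_1$ is real, and $f_1,f_2$ and their $x$-derivatives are bounded on bounded time intervals. Hence
\[
\partial_t|w|^2=-\partial_x\big(2\im(\bar ww_x)+f_1|w|^2+\re(f_2\bar w^2)\big)-f_{1x}|w|^2-\re(f_{2x}\bar w^2).
\]
Integrate over $[-R,R]$. The boundary terms tend to zero as $R\to\infty$, uniformly on bounded time intervals. Gronwall's inequality gives $w=0$.
\end{proof}

\begin{remark}
For Schwartz data $q_0(x)$ is negligible on rays $x/t\ne0$, and \eqref{asy} gives \eqref{old} with the error $O(t^{-3/2}\log^2t)$; compare the expansions in \cite{v}. The amplitude $t|q_{as}|^2=|\nu(\lam_0)|/(2|\lam_0|)$ agrees with \cite{lps}. The factor $1/|\lam_0|$ is absent from the formula printed in \cite{xf}.
\end{remark}

\begin{theorem}\label{th2}
Let $c_\pm\in\C$, $\gamma\in\R$ and $0<\eta<\frac12$. Put $h(x)=c_\pm|x|^{-1/2+i\gamma}$ for $\pm x>0$. Let $q_0\in S^{-1/2}$ be soliton-free, and suppose that
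\[
|\partial_x^j(q_0-h)|\le C_j|x|^{-1/2-\eta-j}\qquad(|x|\ge1,\ j\ge0).
\]
Then there is a smooth bounded function $P$, which depends only on $\eps$, $c_\pm$ and $\gamma$, with the following properties.
\begin{enumerate}
\item The function $t^{-1/4+i\gamma/2}P(x/\sqrt t)$ solves the DNLS equation for $t>0$, and
\[
\sup_{x\in\R}\big|q(x,t)-t^{-1/4+i\gamma/2}P(x/\sqrt t)\big|\le Ct^{-1/4-\eta/2}.
\]
\item There are constants $c_\pm'$ such that, as $y\to\pm\infty$,
\[
P(y)=h(y)+c'_\pm|y|^{-1/2-i\gamma\mp i\eps(2|c_\pm|^2+|c'_\pm|^2)}e^{iy^2/4}+O(|y|^{-5/2}\log^2|y|).
\]
In particular $t^{1/4}\|q(\cdot,t)\|_\infty\to\|P\|_\infty$, and this limit is positive unless $c_+=c_-=0$.
\item For some real constant $\mu$, the function $p=|P|^2$ satisfies, where $p\ne0$,
\begin{equation}\label{piv}
p''=\frac{(p')^2}{2p}-\frac38p^3+\frac\eps2yp^2-\frac{y^2}8p+(\gamma-\eps\mu)p+\frac{2\mu^2}p .
\end{equation}
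With $y=2e^{i\pi/4}s$ and $p=\eps e^{-3i\pi/4}u$, this is the fourth Painlev\'e equation
\[
u_{ss}=\frac{u_s^2}{2u}+\frac32u^3+4su^2+2\big(s^2+2i(\gamma-\eps\mu)\big)u+\frac{8\mu^2}{u}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first write Proposition \ref{comp} in the original variables. Let $t'=t/L^2\ge1$ be the rescaled time. Rescaling replaces $d$ by $dL^{-\eta}$, so
\[
|q-\tilde q|\le Cd\,L^{-1/2-\eta}\,t'^{-1/2}\log(2t')=Cd\,t^{-1/4-\eta/2}\,t'^{-1/4+\eta/2}\log(2t').
\]
Since $\eta<\frac12$, the factor involving $t'$ is bounded. Using reflection for $x<0$, we conclude that \eqref{close} implies
\begin{equation}\label{stab}
\|q(\cdot,t)-\tilde q(\cdot,t)\|_\infty\le Cd\,t^{-1/4-\eta/2}\qquad(t>0).
\end{equation}

Put $q^{[L]}=L^{-i\gamma}q_L$. This operation fixes $h$. The hypothesis on $q_0-h$ holds automatically for $0<|x|\le1$, after enlarging the $C_j$. So $q_0^{[L]}$ and $h$ satisfy \eqref{close} with $d=L^{-\eta}$. By \eqref{stab},
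\[
\|q^{[L]}(\cdot,t)-q^{[L']}(\cdot,t)\|_\infty\le CL^{-\eta}t^{-1/4-\eta/2}\qquad(L'\ge L).
\]
Hence $q^{[L]}$ converges as $L\to\infty$. The limit is a continuous distributional solution for $t>0$, and it is invariant under every operation $[L]$. It therefore has the form $t^{-1/4+i\gamma/2}P(x/\sqrt t)$. Taking $L=1$ and $L'\to\infty$ gives the estimate in (1). Applying \eqref{stab} to two initial values with the same $h$ shows that they have the same $P$. The profile satisfies
\begin{equation}\label{ode}
P''-\frac i2yP'-\Big(\frac i4+\frac\gamma2\Big)P+i\eps(|P|^2P)'=0
\end{equation}
in the sense of distributions, so it is smooth. This proves (1).

By Proposition \ref{jost}(2), $h\in\dot S$ is soliton-free. By Lemma \ref{mikh}, the functions $r$ and $\nu$ of $q_0^{[L]}$ converge to those of $h$, with uniform bounds. Take $2\Theta_0(x)=-\eps|c_+|^2\log x$ for $h$ on $x>0$. Since $h_L=L^{i\gamma}h$, formula \eqref{rscal} shows that on the positive imaginary axis
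\[
r(k)=\text{const}\cdot|\lam|^{i(\gamma+\eps|c_+|^2)} .
\]
In particular $\nu$ is constant for $\lam<0$, and $\eps\nu\ge0$ there by \eqref{nu}.

Now apply \eqref{asy} to $q^{[L]}$ at $(y,1)$ with $y\ge4$, and let $L\to\infty$. The wave $q_{as}$ involves $\Theta_0$ only through $2\Theta_0(y)-\arg r(i\sqrt{y}/2)$, which does not depend on the choice of primitive. The integral in $\alpha$ tends to zero by dominated convergence. So the limiting wave has modulus $(2\eps\nu/y)^{1/2}$ and phase
\[
\tfrac14y^2-(2\nu+2\eps|c_+|^2+\gamma)\log y+\text{const}.
\]
This is the formula in (2) for $y\to+\infty$, with $|c_+'|^2=2\eps\nu$. Reflection gives it for $y\to-\infty$. If $c_\pm\ne0$, the two leading terms cannot cancel for all large $\pm y$, so $P\ne0$.

Finally write $P=\sqrt p\,e^{i\varphi}$. Multiplying \eqref{ode} by $\bar P$ and taking imaginary parts shows that
\[
\mu=\im(\bar PP')-\tfrac14yp+\tfrac34\eps p^2
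\]
is constant. Thus $\varphi'=\frac y4-\frac34\eps p+\frac\mu p$. The real part gives
\[
\frac{(\sqrt p)''}{\sqrt p}=\varphi'^2-\frac y2\varphi'+\eps p\varphi'+\frac\gamma2 .
\]
Eliminating $\varphi'$ yields \eqref{piv}.
\end{proof}

\begin{remark}
By Proposition \ref{lobe}, Theorem \ref{th2} covers initial values with $\gamma=0$ and arbitrary $c_\pm\ge0$. For any $\gamma$, it also covers every soliton-free Schwartz function to which sufficiently small tails are added.
\end{remark}

\end{document}
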